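\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Otilde}{\widetilde{\mathcal O}}

\title{Short Proofs of Convergence and Coin-Flip Consensus for\\ Discrete Lotka-Volterra Population Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Lotka-Volterra population protocol, $n$ agents meet in uniformly random pairs, and an initiator of type $i$ converts a responder of type $j$ to its own type with probability $P_{ij}$. Czyzowicz, G\k{a}sieniec, Kosowski, Kranakis, Spirakis and Uzna\'nski proved that every such protocol is absorbed in polynomial time. They also proved that Rock-Paper-Scissors elects each of its three types with probability $1/3\pm\Otilde(n^{-0.05})$ if each type starts with more than $n^{0.998}$ agents.

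We give short, self-contained proofs of both theorems, with better bounds. The first follows from one exact drift identity, with no case analysis, and the exponent of the polynomial does not depend on the protocol. For the second, we replace the original five-phase coupling by an observation about the plane: no path across an annulus can avoid both an outward and an inward spiral. This gives error $\Oh(n^{\beta-1/2}\log n)$ whenever each type starts with at least $n^{1-\beta}$ agents.
\end{abstract}

\section{Introduction}

Population protocols~\cite{AADFP} describe systems of anonymous finite-state agents which change state in random pairwise meetings. Among the simplest are the protocols of Lotka-Volterra type (LV-type), in which all that can happen at a meeting is that one agent adopts the state of the other. The states may be read as competing species or as opinions. A state which has disappeared never returns, so the population eventually freezes. One would like to know how long this takes and who survives.

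The limiting differential equations do not settle these questions. For Rock-Paper-Scissors (RPS), in which three types prey on each other cyclically, their positive solutions are periodic, and both the extinction and its outcome are decided by random fluctuations. Czyzowicz et al.~\cite{CGKKSU} answered the first question for all LV-type protocols and the second for RPS. These are the most general and the most technical result of their paper, and we give new proofs of both.

\subsection{Our Results}

In Section~\ref{sec:conv} we show that on the complete interaction graph every LV-type protocol is absorbed within $\Oh(n^3\log^3 n)$ steps, with probability $1-e^{-\Omega(\log^2 n)}$. This implies \cite[Theorem~2.1]{CGKKSU}, where the exponent may depend on the protocol. The original proof reduces to irreducible protocols, treats two kinds of logarithmic potential separately by Taylor expansion and Azuma's inequality, and needs a further argument to remove the last few agents of a type. We use a single non-negative potential, whose drift is computed exactly and is negative all the way to an extinction.

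In Section~\ref{sec:rps} we show that RPS, started with proportions $x_1,x_2,x_3>0$, elects each type with probability
\[
\frac13\pm\Oh\left(\frac{\log n}{\sqrt{n\,x_1x_2x_3}}\right).
\]
This implies the coin-flip consensus theorem \cite[Theorem~4.1]{CGKKSU}. The original proof tracks the process against the differential equation, establishes an anti-concentration bound for martingales, and makes two copies of the process coalesce in five phases. We need none of these steps. Our proof follows one copy of the process and uses a one-step calculation, optional stopping, and the planarity of the state space.

We do not revisit the two other results of~\cite{CGKKSU}, on the star graph and on the Wolves-and-Sheep protocol.

\subsection{Related Work}

\paragraph{Potentials for Lotka-Volterra dynamics.}
The functions $\sum_i b_i\ln x_i$ are classical in the deterministic theory~\cite{HS}. Applying them to protocols, choosing $b$ by linear duality, and eliminating one type at a time are all ideas of~\cite{CGKKSU}. Knebel, Weber, Kr\"uger and Frey~\cite{KWKF} use an optimal strategy of the associated zero-sum game as $b$ to identify the survivors of the deterministic dynamics. We use an optimal strategy of the opposite game, and a harmonic sum in place of the logarithm.

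\paragraph{Cyclic games.}
The product $x_1x_2x_3$ is conserved by the deterministic RPS dynamics, and its use as a martingale (after rescaling) for the random process goes back to Itoh~\cite{Itoh}. Extinction has been studied by diffusion approximations~\cite{RMF,DF}, and Barr\'e, Fernandez and Panel~\cite{BFP} prove an averaging theorem for the slow motion between orbits in a family of three-state cyclic systems. Berr, Reichenbach, Schottenloher and Frey~\cite{BRSF} argued, heuristically and by simulation, that survival probabilities do not depend on a starting point away from the boundary. The only earlier proof of this for RPS that we know is in~\cite{CGKKSU}, from which we keep the idea of comparing a state with its cyclic shifts.

\paragraph{Planar arguments.}
A standard device of discrete potential theory is to obtain a path to the boundary from the maximum principle, and to use planarity to force a random walk to hit it; see~\cite{CS} for hitting estimates of this kind. That disjoint arcs across an annulus wind by nearly the same amount is standard in surface dynamics (cf.~\cite[Section~4]{KPS}). Our contribution is to notice that for RPS the two combine: one outward and one inward passage through a thin annulus force the hit.

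\subsection{Model and Preliminaries}

An LV-type protocol on $k$ types is a non-zero matrix $P\in[0,1]^{k\times k}$ with zero diagonal. Its least positive entry is $P_{\min}$. In each step an initiator and a responder are drawn uniformly from the $n$ agents. If their types are $i$ and $j$, the responder takes type $i$ with probability $P_{ij}$. We draw the two agents independently. Requiring them to be distinct only deletes idle steps, which preserves absorption probabilities and can only shorten the absorption time.

We write $n_i$ for the number of agents of type $i$, and call the vector $x$ with $x_i=n_i/n$ the \emph{state}. Types $i$ and $j$ \emph{interact} if $P_{ij}+P_{ji}>0$. A state is \emph{absorbing} if no two types present in it interact. For a function $f$ of the state, $f(t)$ means $f(x(t))$, $\Delta f$ is the change of $f$ in one step, and $\E\Delta f$ is its expectation given the current state. As in~\cite{CGKKSU}, ``w.v.h.p.'' means with probability $1-e^{-\Omega(\log^2 n)}$.

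Besides optional stopping for bounded martingales and submartingales, the proofs of the two theorems use two textbook facts.
\begin{itemize}
\item \emph{Maximal inequality.} A non-negative supermartingale started at $1$ ever reaches $[L,\infty)$ with probability at most $1/L$.
\item \emph{Crossing in a strip.} If two curves in a closed planar strip join its two sides, and their endpoints come in opposite orders on the two sides, then the curves meet.
\end{itemize}

\section{Convergence of LV-type Protocols}\label{sec:conv}

\begin{theorem}[convergence under complete interactions]\label{thm:conv}
From any state, the expected number of steps until an LV-type protocol reaches an absorbing state is at most
\[
M=2kn^3(3+\ln n)/P_{\min}.
\]
For fixed $P$, absorption takes $\Oh(n^3\log^3 n)$ steps, w.v.h.p.
\end{theorem}

The weights of the potential come from the minimax theorem for symmetric games. We include a proof, in the manner of Brown and von Neumann~\cite{BvN}.

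\begin{lemma}\label{lem:minimax}
For every real skew-symmetric matrix $A$ there is a probability vector $b$ with $Ab\ge0$.
\end{lemma}

\begin{proof}
Let $b$ be a probability vector minimizing $\|y\|_2^2$, where $y$ is the coordinatewise positive part of $-Ab$. If $y\ne0$, move $b$ towards the probability vector $y/\|y\|_1$. Since $y^TAy=0$, the derivative of the objective is $-2y^TA(y/\|y\|_1-b)=2y^TAb=-2\|y\|_2^2<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Start from a non-absorbing state, and let $S$ be the set of present types which interact with some present type. Only types in $S$ can take part in a conversion. Let $\tau$ be the first time at which one of them dies out. Apply Lemma~\ref{lem:minimax} to $A=(P_{ij}-P_{ji})_{i,j\in S}$, and put
\[
\Phi=\sum_{i\in S}b_i\sum_{m=1}^{n_i}\frac{2}{2m-1},
\qquad\text{so that}\qquad 0\le\Phi\le3+\ln n.
\]
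In one step, $n_i$ rises by one with probability $\sum_j P_{ij}n_in_j/n^2$ and falls by one with probability $\sum_j P_{ji}n_in_j/n^2$. Hence, before time $\tau$,
\begin{align}
n^2\,\E\Delta\Phi
&=\sum_{i,j\in S}b_in_j\left(P_{ij}\frac{2n_i}{2n_i+1}-P_{ji}\frac{2n_i}{2n_i-1}\right)\nonumber\\
&=-\sum_{j\in S}(Ab)_j\,n_j-\sum_{i,j\in S}b_in_j\left(\frac{P_{ij}}{2n_i+1}+\frac{P_{ji}}{2n_i-1}\right).\label{eq:drift}
\end{align}
All summands in~\eqref{eq:drift} are non-negative. Each $i\in S$ has $1\le n_i\le n-1$ and interacts with some $j\in S$, so the second sum is at least $\sum_i b_iP_{\min}/(2n)=P_{\min}/(2n)$. Thus $\E\Delta\Phi\le-P_{\min}/(2n^3)$, and summing over steps gives, for every $t$,
\[
0\le\E\,\Phi(\min\{t,\tau\})\le3+\ln n-\frac{P_{\min}}{2n^3}\,\E\min\{t,\tau\}.
\]
It follows that $\E\tau\le M/k$. Repeat the argument from time $\tau$. There are fewer than $k$ extinctions, so the expected absorption time is at most $M$.

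By Markov's inequality, any block of $\lceil2M\rceil$ steps ends in an absorbing state with probability at least $1/2$, whatever its initial state. Taking $\lceil\ln^2n\rceil$ blocks gives the second claim.
\end{proof}

We remark that~\eqref{eq:drift} even yields expected time $\Oh(n^2\log n)$ for fixed $P$. By Tucker's theorem~\cite{Tucker}, the vector in Lemma~\ref{lem:minimax} can be chosen so that also $b_j+(Ab)_j>0$ for every $j$. In a given state, let $i$ be the least numerous type with $b_i>0$, and let $j\in S$ interact with $i$. If $b_j>0$, then $n_j\ge n_i$ and the second sum is at least $b_iP_{\min}/3$. Otherwise the first sum is at least $(Ab)_j>0$. In both cases $\E\Delta\Phi\le-c/n^2$, where $c>0$ depends only on $P$.

\section{The Rock-Paper-Scissors Protocol}\label{sec:rps}

The RPS protocol has $k=3$, and its non-zero entries are $P_{12}=P_{23}=P_{31}=1$. Read indices modulo $3$, and let $e_1,e_2,e_3$ be the unit vectors. For $a\in\{1,2,3\}$, the state moves by $d_a/n$, where $d_a=e_a-e_{a+1}$, with probability $x_ax_{a+1}$; otherwise it stays put. The process is therefore a walk along the edges of a triangular lattice drawn in the triangle with corners $e_1,e_2,e_3$. The corners are the absorbing states. Let $p_a(x)$ be the probability of absorption at $e_a$ when starting from $x$. By Theorem~\ref{thm:conv}, $p_1+p_2+p_3=1$.

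\begin{theorem}[coin-flip consensus]\label{thm:rps}
There is an absolute constant $C$ such that for every state $x$ with $x_1x_2x_3>0$ and every $a\in\{1,2,3\}$,
\[
\left|p_a(x)-\frac13\right|\le\frac{C\ln n}{\sqrt{n\,x_1x_2x_3}}.
\]
\end{theorem}

If all $x_a\ge n^{-\beta}$, then $x_1x_2x_3\ge n^{-2\beta}/3$, and the error is $\Oh(n^{\beta-1/2}\log n)$. For $\beta=0.002$, the case treated in~\cite{CGKKSU}, this is $\Oh(n^{-0.498}\log n)$ in place of $\Otilde(n^{-0.05})$.

The idea of the proof is the following. From a state $z$ there is a path $\Gamma$ to the boundary on which $p_1\ge p_1(z)$. If the walk from another state $y$ is likely to hit $\Gamma$, then $p_1(y)$ cannot be much smaller than $p_1(z)$. Now take a thin annulus surrounding both states. The walk must cross it outwards, and is likely to cross it inwards afterwards. During each crossing it makes a full turn around the center, always in the same direction. The path $\Gamma$ may run alongside one of these two spirals, but then it cuts the other.

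Throughout, implied constants are absolute. We assume that $n$ exceeds a large absolute constant, since smaller $n$ are covered by increasing $C$.

\subsection{Technical lemmas}

We describe a point of the triangle by $Q=x_1x_2x_3$ and by its polar angle $\theta$ about the center $o=(\frac13,\frac13,\frac13)$, with the plane oriented by the unit normal $\nu=-(1,1,1)/\sqrt3$. Along a curve avoiding $o$, and in particular along a step of the walk, $\theta$ is followed continuously. Let $R=x_1x_2+x_2x_3+x_3x_1$ be the probability that a step is not idle. The inequality of arithmetic and geometric means gives $R\ge3Q^{2/3}$, so
\begin{equation}\label{eq:amgm}
R\ge15\,Q\qquad\text{whenever }Q\le1/125.
\end{equation}
The derivative of $Q$ in direction $d_a$ is $x_{a+2}(x_{a+1}-x_a)\in[-1,1]$, so $Q$ varies by at most $1/n$ along any lattice edge.

\begin{lemma}[one step]\label{lem:step}
At every state with $0<Q\le1/125$:
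\begin{enumerate}
\item[(i)] $\E\Delta Q=-3Q/n^2$, \quad $\E(\Delta Q)^2\le2QR/n^2$, \quad and \quad $\E\Delta(Q^2)\ge0$;
\item[(ii)] $|\Delta\theta|=\Oh(1/n)$, \quad $\E(\Delta\theta)^2=\Oh(R/n^2)$, \quad and \quad $\E\Delta\theta\ge R/(3n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $u_a=x_{a+1}-x_a$. The move $d_a/n$ changes $Q$ by $x_{a+2}(u_a-1/n)/n$. Expanding, and using $x_1+x_2+x_3=1$, we have
\[
\sum_a u_a=0,\qquad\sum_a x_{a+2}u_a=0,\qquad\sum_a x_{a+2}u_a^2=\sum_{i\ne j}x_i^2x_j-6Q=R-9Q.
\]
Therefore
\[
\E\Delta Q=\frac Qn\sum_a\Bigl(u_a-\frac1n\Bigr)=-\frac{3Q}{n^2},\qquad
\E(\Delta Q)^2=\frac Q{n^2}\sum_a x_{a+2}\Bigl(u_a-\frac1n\Bigr)^2=\frac Q{n^2}\Bigl(R-9Q+\frac1{n^2}\Bigr).
\]
The second claim follows from $R\ge1/n^2$. For the third, by~\eqref{eq:amgm},
\[
\E\Delta(Q^2)=2Q\,\E\Delta Q+\E(\Delta Q)^2\ge Q(R-15Q)/n^2\ge0.
\]

(ii) The region $Q\le1/125$ is at a fixed positive distance from $o$, so the first two derivatives of $\theta$ are bounded in a neighborhood of it. This gives the first two claims. The derivative of $\theta$ in direction $d_a$ is
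\[
\frac{\nu\cdot\bigl((x-o)\times d_a\bigr)}{\|x-o\|_2^2}=\frac{1-3x_{a+2}}{\sqrt3\,\|x-o\|_2^2}.
\]
We have $\|x-o\|_2^2\le2/3$, and $\sum_a x_ax_{a+1}(1-3x_{a+2})=R-9Q\ge2R/5$ by~\eqref{eq:amgm}. Taylor's formula now gives
\[
\E\Delta\theta\ge\frac{\sqrt3}{5}\cdot\frac Rn-\Oh\Bigl(\frac R{n^2}\Bigr)\ge\frac R{3n}.\qedhere
\]
\end{proof}

The next lemma says that the walk cannot change $Q$ much without turning.

\begin{lemma}[turning]\label{lem:turn}
Let $1/n\le q\le1/125$, let $\lambda=\frac1{10}\sqrt{n/q}$, and let $D=\{0<Q\le q\}$. From any initial state, the following holds with probability at least $1-1/n$: for all integers $0\le s\le t$ such that $x(s),\dots,x(t)\in D$,
\begin{equation}\label{eq:turn}
\theta(t)-\theta(s)\ge\lambda\,|Q(t)-Q(s)|-5\ln n.
\end{equation}
\end{lemma}

\begin{proof}
Fix a sign, and let $Z=\pm\lambda\Delta Q-\Delta\theta$ at a state in $D$. We have $\lambda\le n/10$ and $\lambda^2Q\le n/100$. In particular $|Z|\le1$, so $e^Z\le1+Z+Z^2$. By Lemma~\ref{lem:step} and~\eqref{eq:amgm},
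\begin{align*}
\E e^Z-1&\le\lambda|\E\Delta Q|-\E\Delta\theta+2\lambda^2\E(\Delta Q)^2+2\E(\Delta\theta)^2\\
&\le\frac Rn\left(\frac1{50}-\frac13+\frac1{25}+\Oh\Bigl(\frac1n\Bigr)\right)\le0.
\end{align*}
Thus, for fixed $s$ and given $x(s)\in D$, the process
\[
\exp\bigl(\pm\lambda(Q(t)-Q(s))-(\theta(t)-\theta(s))\bigr),\qquad t\ge s,
\]
stopped when the walk leaves $D$, is a supermartingale started at $1$. It reaches $n^5$ with probability at most $n^{-5}$. Summing over both signs and all $s$, the failure probability is at most $2n^{-5}\sum_s\Pr[x(s)\in D]$. The last sum is at most the expected absorption time, which is $\Oh(n^3\log n)$ by Theorem~\ref{thm:conv}.
\end{proof}

\subsection{The crossing argument}

The function $\ln Q$ is strictly concave inside the triangle and has its maximum at $o$. So $Q$ decreases strictly from $1/27$ to $0$ along each ray from $o$. For $0<w<q<1/27$, the set
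\[
B=\{q-w\le Q\le q\}
\]
is therefore an annulus, with coordinates $(\theta\bmod2\pi,\,Q)$. An \emph{outward crossing} is a curve in $B$ from $\{Q=q\}$ to $\{Q=q-w\}$, and an \emph{inward crossing} is the reverse of one. Every curve from $\{Q\ge q\}$ to $\{Q\le q-w\}$ contains an outward crossing, and likewise in the other direction. The \emph{winding} of a crossing is the net change of $\theta$ along it.

\begin{lemma}[two spirals]\label{lem:spirals}
Suppose that an outward crossing and an inward crossing both have winding at least $2\pi$. Then every outward crossing meets one of them.
\end{lemma}

\begin{proof}
After reversing the inward crossing we have two outward crossings, with windings at least $2\pi$ and at most $-2\pi$. The winding of any outward crossing $\gamma$ differs by at least $2\pi$ from that of one of them, say $\gamma'$. Lift $\gamma$ and $\gamma'$ to the strip $\R\times[q-w,q]$. Let $\delta_0$ and $\delta_1$ be the differences of their angles at the start and at the end, so that $|\delta_1-\delta_0|\ge2\pi$. Translating one lift by a multiple of $2\pi$, we can arrange that $\delta_0\delta_1\le0$. The lifts then share an endpoint or have their endpoints in opposite orders, so they meet.
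\end{proof}

\begin{lemma}[hitting a path]\label{lem:hit}
Let $0<q\le1/125$, and let $\Gamma$ be a lattice path from a state with $Q\ge q$ to a state with $Q=0$. The walk started at any state with $Q\ge q$ visits a vertex of $\Gamma$ with probability at least $1-\eps$, where $\eps=241\ln n/\sqrt{nq}$.
\end{lemma}

\begin{proof}
We may assume $\eps<1$, so that $q>1/n$. Take $\lambda$ from Lemma~\ref{lem:turn}, and let $B$ be the annulus with $w=6\ln n/\lambda$. Then $w/q=60\ln n/\sqrt{nq}<1/4$ and $w>2/n$. We view the walk as a curve by interpolating linearly between steps.

\emph{The walk is likely to cross $B$ in both directions.} As it is eventually absorbed, there is a first integer time $\sigma$ with $Q(\sigma)\le q-w$, and by then it has made an outward crossing. Let $\tau$ be the first later integer time with $Q(\tau)\ge q$ or $Q(\tau)=0$. Between these times $Q^2$ is a submartingale, by Lemma~\ref{lem:step}(i). Optional stopping gives
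\[
(q-w-1/n)^2\le\E\,Q(\sigma)^2\le\E\,Q(\tau)^2\le(q+1/n)^2\,\Pr[Q(\tau)\ge q].
\]
So the walk also makes an inward crossing, with probability at least
\[
\left(1-\frac{w+2/n}{q+1/n}\right)^2\ge1-\frac{4w}q.
\]

\emph{Both crossings are spirals.} Suppose that the event of Lemma~\ref{lem:turn} holds. Given a crossing made by the walk, apply~\eqref{eq:turn} to the first and last integer times in it; these exist because $w>2/n$. The two partial steps at its ends change $Q$ by at most $2/n$ in total, and $\theta$ by $\Oh(1/n)$. So its winding is at least
\[
\lambda(w-2/n)-5\ln n-\Oh(1/n)\ge\ln n-1\ge2\pi.
\]

The path $\Gamma$ contains an outward crossing. By Lemma~\ref{lem:spirals}, the walk meets $\Gamma$ with probability at least $1-4w/q-1/n\ge1-\eps$. Two edges of the triangular lattice which meet have a common endpoint, so the walk then visits a vertex of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rps}]
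Put $q=Q(x)/5\le1/135$, and let $\eps$ be as in Lemma~\ref{lem:hit}. Let $y$ and $z$ be any two states with $Q\ge q$.

For the walk started at $z$, the process $p_1(t)$ is a bounded martingale. If it almost surely dropped below $p_1(z)$, optional stopping at the first such time would give $p_1(z)<p_1(z)$. Hence some trajectory $\Gamma$ leads from $z$ to an absorbing state and has $p_1\ge p_1(z)$ at all its vertices. Now start the walk at $y$ and stop it when it hits $\Gamma$. By Lemma~\ref{lem:hit} and the strong Markov property,
\[
p_1(y)\ge(1-\eps)\,p_1(z)\ge p_1(z)-\eps.
\]

Let $y$ and $z$ range over the three cyclic shifts of $x$, which have the same value of $Q$. By the cyclic symmetry of the protocol, the values of $p_1$ at these states are $p_1(x),p_2(x),p_3(x)$ in some order. These three numbers sum to $1$ and differ pairwise by at most $\eps$. So each is within $\eps=241\sqrt5\,\ln n/\sqrt{nQ(x)}$ of $1/3$.
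\end{proof}

Finally, we note that the error in Theorem~\ref{thm:rps} vanishes as soon as $n_1n_2n_3=\omega(n^2\log^2n)$. For instance, an opinion held by only $\log^3n$ agents still wins with probability $1/3\pm o(1)$, provided each of the other two is held by a constant fraction of the population.

\end{document}
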